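\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{condition}{Condition}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp Model-Agnostic Bounds for the Wald-Confidence Interval Coverage of Augmented Inverse Probability Weighted Estimators in Randomized Controlled Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
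\maketitle

\begin{abstract}
Augmented inverse probability weighted (AIPW) estimators allow the analyst of a randomized trial to adjust for covariates with any regression algorithm.
With $n$ observations, $K$ cross-fitting folds and a root mean squared nuisance error $r$, \citet{Qiu2025} bounded the coverage error of the resulting Wald-confidence interval (CI) by a multiple of $K^{2/3}r^{2/3}+(K\log n/n)^{1/2}$.
I show that the exact worst-case order is
\[
n^{-1/2}+K/n+\min\{K^{3/4}r,\ (Kr^2)^{1/3}\},
\]
capped at one, over the whole range of $n$, $K$ and $r$. The term $K/n$ disappears if the variance estimator is pooled over folds.
The upper bound has an absolute constant and needs only a third moment of the oracle influence function. The lower bound holds at every confidence level.
I also find the exact order under every higher moment of the nuisance error, and give upper and lower bounds without cross-fitting.
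These show that cross-fitting can improve the order of the coverage error even when the outcome model has a single parameter.
\end{abstract}

\section{Introduction} \label{sec: intro}

In a randomized controlled trial (RCT) the propensity score is known. The augmented inverse probability weighted (AIPW) estimator \citep{Robins1994} of the average treatment effect (ATE) is then asymptotically normal whether or not its outcome model is correct. With cross-fitting \citep{Chernozhukov2018}, the outcome model may come from a black box. Since the estimator is usually reported with a Wald-confidence interval (CI), one would like to know how far the coverage of this interval can be from its nominal level.

The closest earlier work is \citet{Qiu2025}, whose setting I adopt. Let $r$ be the root mean squared distance between the fitted outcome model and a deterministic approximation to it. Under boundedness and sixth moment conditions, Theorem~1 of that paper bounds the coverage error with $K$ folds by $O\{K^{2/3}r^{2/3}+(K\log n/n)^{1/2}\}$. Two further sub-Weibull conditions make the bound linear in the nuisance rate, up to logarithms. That paper also treats the estimator without cross-fitting. It gives no lower bounds, and it leaves the correct dependence on $K$ open.

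Several other works address related questions. \citet{Chernozhukov2023} and \citet{Quintas2022} gave finite-sample normal approximations for debiased machine learning standardized by the true variance. \citet{Bayle2020} proved central limit theorems for cross-validation; in the present notation, their Theorem~3 yields asymptotic linearity if $Kr^2\to0$. \citet{Austern2020}, \citet{Velez2026} and \citet{Fava2026} allow many folds under stability or related restrictions on the algorithm, and \citet{Nachum2026} proved lower bounds on the mean squared error of cross-validation. The general Berry-Esseen bounds of \citet{Chen2007} and \citet{Leung2023} for nonlinear statistics depend on the effect of changing one observation, which need not be small for a black box. I am not aware of an earlier result that identifies the worst-case order of the coverage error.

This paper makes the following contributions.
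\begin{enumerate}
\item I prove a Berry-Esseen-type bound for the cross-fit Wald-CI that is uniform over confidence levels and needs no boundedness, tail or stability condition (Theorem~\ref{thm: CV upper}). For fixed $K$ it is of order $n^{-1/2}+r$. It extends to estimated propensity scores (Proposition~\ref{prop: DML} in the Supplementary Material).
\item I prove a matching lower bound in $(n,K,r)$, for each moment of order $p\in[2,\infty]$ of the nuisance error (Theorem~\ref{thm: CV sharp}). In particular, the condition $Kr^2\to0$ is necessary for model-agnostic validity.
\item Without cross-fitting, I bound the coverage error above and below by the local modulus of the empirical process (Theorems~\ref{thm: upper} and \ref{thm: lower}). As a consequence, one algorithm can have coverage error of order at least $n^{-1/3}$ without cross-fitting and $O(n^{-1/2})$ with it (Corollary~\ref{coro: separation}).
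\end{enumerate}

\section{Preliminaries} \label{sec: prelim}

The data are $n$ independent and identically distributed (i.i.d.) copies $V_1,\ldots,V_n$ of $V=(X,A,Y)\sim P_*$, with covariates $X$, treatment $A\in\{0,1\}$ and outcome $Y$. The propensity score $\pi_*(a\mid x)=\Pr(A=a\mid X=x)\in(0,1)$ is known. Let $Q_{*,a}(x):=E[Y\mid X=x,A=a]$ and $Q_*:=(Q_{*,0},Q_{*,1})$. The estimand is
\[
\psi_*:=\beta_0E[Q_{*,0}(X)]+\beta_1E[Q_{*,1}(X)]
\]
for fixed weights $(\beta_0,\beta_1)$. This covers both mean counterfactual outcomes and, with weights $(-1,1)$, the ATE.

I write $Pf:=\int f\dd P$ and let $P_n$ be the empirical distribution. The $L_2(P_*)$-norm of a function is $\|\cdot\|_2$, the $L_p$-norm of a random variable is $\|\cdot\|_{L_p}$, and the Euclidean norm is $|\cdot|$. The standard Gaussian distribution has distribution function $\Phi$, density $\phi$ and $(1-\alpha)$-quantile $z_\alpha$. The symbol $\C$ stands for absolute positive constants, not always the same.

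For a pair of functions $Q=(Q_0,Q_1)$, define
\[
\T(Q)(x,a,y):=\sum_{a'=0}^1\beta_{a'}\left[\frac{\ind(a=a')}{\pi_*(a'\mid x)}\{y-Q_{a'}(x)\}+Q_{a'}(x)\right].
\]
When it is integrable, this function has mean $\psi_*$ for every $Q$.

For the cross-fit procedure, fix a partition of $\{1,\ldots,n\}$ into $K$ nonempty folds $I_k$ of any sizes. The fit $\hat Q_k$ is any measurable function of the data outside $I_k$ and of a random seed independent of the data. Put $\hat T_i:=\T(\hat Q_k)(V_i)$ for $i\in I_k$, and
\[
\hat\psi:=\frac1n\sum_{i=1}^n\hat T_i,\qquad
\hat\sigma^2:=\frac1n\sum_{l=1}^L\sum_{i\in J_l}\Big(\hat T_i-\frac1{|J_l|}\sum_{j\in J_l}\hat T_j\Big)^2 .
\]
I consider two choices of the groups $J_l$. The \emph{within-fold} variance estimator, used by \citet{Qiu2025}, has $L=K$ and $J_l=I_l$. The \emph{pooled} variance estimator has $L=1$ and $J_1=\{1,\ldots,n\}$.

The non-cross-fit procedure uses one fit $\tilde Q$ based on all the data, with $\tilde\psi:=P_n\T(\tilde Q)$ and $\tilde\sigma^2:=P_n\{\T(\tilde Q)-\tilde\psi\}^2$.

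Following \citet{Qiu2025}, I compare the fits with a deterministic pair $Q_\#$, which may depend on $n$ and need not equal $Q_*$. The only standing assumption is the following.

\begin{condition}[Oracle moments] \label{cond: moments}
$\sigma_\#^2:=P_*\{\T(Q_\#)-\psi_*\}^2>0$ and $\rho_\#:=P_*|\T(Q_\#)-\psi_*|^3<\infty$.
\end{condition}

Define
\[
\gamma:=\frac{\rho_\#}{\sigma_\#^3\sqrt n},\qquad
H(Q):=\frac{\T(Q)-\T(Q_\#)}{\sigma_\#},\qquad
r_p:=\max_k\big\|\,\|H(\hat Q_k)\|_2\,\big\|_{L_p}\quad(2\le p\le\infty).
\]
The function $H(Q)$ has conditional mean zero given $X$. If $\pi_*\in[\tau_\pi,1-\tau_\pi]$, conditioning on $X$ also gives
\[
\|H(Q)\|_2\le\frac1{\sigma_\#}\Big(\frac{1-\tau_\pi}{\tau_\pi}\Big)^{1/2}\sum_{a=0}^1|\beta_a|\,\|Q_a-Q_{\#,a}\|_2 .
\]
Hence $r_2$ is at most a constant times the root mean squared error of the fits around $Q_\#$.

The largest one-sided coverage error and the undercoverage of the two-sided Wald-CI are
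\[
\hat d:=\sup_{z\in\mathbb R}\big|\Pr\{\sqrt n(\hat\psi-\psi_*)\le z\hat\sigma\}-\Phi(z)\big|,\qquad
\hat u_\alpha:=\Pr(\sqrt n|\hat\psi-\psi_*|>z_{\alpha/2}\hat\sigma)-\alpha .
\]
Their non-cross-fit versions are $\tilde d$ and $\tilde u_\alpha$. Each upper bound on $\hat d$ or $\tilde d$ below also applies to $-\psi_*$, so twice that bound controls $|\hat u_\alpha|$ or $|\tilde u_\alpha|$.

I call an algorithm \emph{symmetric} if it is deterministic, is the same in all folds, and does not depend on the order of its training observations.

\section{Berry-Esseen-type bounds} \label{sec: BE}

\subsection{Cross-fit procedure} \label{sec: CV}

With the convention $1/\infty=0$, let
\[
\Delta_p(K,r):=\min\Big\{K^{1/2+1/(2p)}\,r,\ \ (K^{1/2}r)^{1/(1+1/p)}\Big\}.
\]
Thus $\Delta_2(K,r)=\min\{K^{3/4}r,(Kr^2)^{1/3}\}$ and $\Delta_\infty(K,r)=K^{1/2}r$. This function is strictly increasing in $r$, and
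\begin{equation} \label{eq: inverse}
\Delta_p(K,r)=t\quad\Longleftrightarrow\quad r=K^{-1/2}\,t\,\max(t,K^{-1/2})^{1/p}.
\end{equation}

\begin{theorem}[Upper bound for cross-fit AIPW Wald-CI] \label{thm: CV upper}
Under Condition~\ref{cond: moments}, for every $p\in[2,\infty]$,
\begin{equation} \label{eq: main}
\hat d\le\C\Big\{\gamma+\frac Ln+\Delta_p(K,r_p)\Big\}.
\end{equation}
In addition, for every $\delta\ge0$,
\begin{equation} \label{eq: main tail}
\hat d\le\C\Big(\gamma+\frac Ln+K^{1/2}\delta\Big)+\Pr\Big(\max_k\|H(\hat Q_k)\|_2>\delta\Big).
\end{equation}
\end{theorem}

All proofs are in Section~\ref{sec: proof} of the Supplementary Material. The idea behind Theorem~\ref{thm: CV upper} is as follows. Nuisance estimation changes the conclusion of the CI only if the oracle statistic lies near the critical value. A tail bound on the remainder allows all its large values to fall on this event. Cross-fitting limits such concentration, because the remainder from one half of a fold does not depend on the other half, and that other half moves the oracle statistic by about $K^{-1/2}$.

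The next result shows that undercoverage of order $\Delta_p$ does occur. It uses two trials without covariates, in which $\pi_*=1/2$, the estimand is the ATE, $Q_\#=(0,0)$, and $N$ is a standard Gaussian variable independent of $A$:
\[
\text{Design 1: } Y=N/2,\qquad\qquad\text{Design 2: } Y=|N|/2 .
\]
In Design~1 the approximation is correct, that is, $Q_\#=Q_*$.

\begin{proposition}[Undercoverage with cross-fitting] \label{prop: under}
For each $\alpha\in(0,1)$ there is $c>0$ with the following property. Suppose that there are $K\ge2$ folds of equal size, $L\in\{1,K\}$, and
\[
c^{-1}(n^{-1/2}+L/n)\le t\le c .
\]
Then, in one of the two designs, there are constant fits $\hat Q_{k,0}=\hat Q_{k,1}\in[-1,1]$ such that
\[
\Delta_p(K,r_p)\le t\ \text{ for all }p\in[2,\infty],\qquad\text{and}\qquad\hat u_\alpha\ge ct .
\]
One may require either that the algorithm be symmetric or that the trial be Design~1. One may require both if $t\ge K^{-1/2}$, or if $c$ is allowed to depend on $K$.
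\end{proposition}

These examples satisfy Conditions~1--5 of \citet{Qiu2025}, and the symmetric ones satisfy Condition~6 there. The stronger assumptions of that paper's Theorem~1 therefore do not permit a smaller nuisance term.

\begin{theorem}[Exact worst-case order for cross-fit AIPW Wald-CI] \label{thm: CV sharp}
Let $\alpha\in(0,1)$, $p\in[2,\infty]$, $r\ge0$ and $L\in\{1,K\}$, with $K\ge2$ folds of equal size. Let $\mathcal E$ be the supremum of $|\hat u_\alpha|$ for the ATE over all trials with $\pi_*=1/2$, all $Q_\#$ with $0<\rho_\#\le2\sigma_\#^3<\infty$, and all algorithms with $r_p\le r$. Then
\[
c_\alpha\min\Big\{1,\frac1{\sqrt n}+\frac Ln+\Delta_p(K,r)\Big\}
\le\mathcal E\le
\C\min\Big\{1,\frac1{\sqrt n}+\frac Ln+\Delta_p(K,r)\Big\},
\]
where $c_\alpha>0$ depends only on $\alpha$. The same holds if the supremum is restricted to symmetric algorithms, and also if it is instead restricted to $Q_\#=Q_*$.
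\end{theorem}

\subsection{Non-cross-fit procedure} \label{sec: non CV}

Without cross-fitting, the size of the class that contains the fit matters.

\begin{condition}[Function class] \label{cond: class}
With probability one, $\tilde Q$ belongs to a deterministic class $\F$. The suprema over subclasses of $\F$ used below are measurable.
\end{condition}

Define the local class and its modulus by
\[
\F_\delta:=\{Q\in\F:\|H(Q)\|_2\le\delta\},\qquad
\omega_n(\delta):=\Big\|\sup_{Q\in\F_\delta}|\sqrt nP_nH(Q)|\Big\|_{L_2}.
\]

\begin{theorem}[Upper bound for non-cross-fit AIPW Wald-CI] \label{thm: upper}
Under Conditions~\ref{cond: moments} and \ref{cond: class}, for every $\delta>0$,
\[
\tilde d\le\C\{\gamma+\omega_n(\delta)\}+\Pr(\|H(\tilde Q)\|_2>\delta).
\]
\end{theorem}

For a bounded class with uniform entropy integral $J$, and under positivity, Theorem~5.2 of \citet{Chernozhukov2014} and inequality \eqref{eq: HJ} below give $\omega_n(\delta)=O\{J(\delta)+J^2(\delta)/(\delta^2\sqrt n)\}$. Theorem~\ref{thm: upper} thus removes the factor $\log n$ from Theorem~3 of \citet{Qiu2025}. The next theorem shows that the modulus is the right measure of size for every bounded class.

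\begin{theorem}[Undercoverage without cross-fitting] \label{thm: lower}
Let $X$ have any distribution, let $\F^0$ be a countable class of functions bounded by $M$, and let $q_*\in\F^0$. Consider the ATE in the trial with $\pi_*=1/2$ and $Y=q_*(X)+N/2$, where $N$ is standard Gaussian and independent of $(X,A)$. Put $\F:=\{(q,q):q\in\F^0\}$ and $Q_\#:=Q_*$.

There is $c>0$, depending only on $(\alpha,M)$, with the following property. If $n\ge1/c$, $\delta\le c$, $\omega_n(\delta)\ge n^{-1/2}$ and $0<t\le\min\{1,\omega_n(\delta)\}$, then some symmetric algorithm satisfies
\[
\tilde Q\in\F_\delta,\qquad\Pr(\tilde Q\ne Q_*)\le t,\qquad\tilde u_\alpha\ge ct .
\]
\end{theorem}

Suppose that $\|H(\tilde Q)\|_2$ has $L_p$-norm at most $r$, with $p<\infty$. Theorem~\ref{thm: upper} gives an upper bound of order $\gamma+\omega_n(\delta)+(r/\delta)^p$. Theorem~\ref{thm: lower} gives a worst-case lower bound of order $\min\{1,\omega_n(\delta),(r/\delta)^p\}$. The two agree whenever a $\delta$ that balances the terms lies in the range of Theorem~\ref{thm: lower}. For the class of constant functions, $\omega_n(\delta)=\delta$ and the common order is $r^{p/(p+1)}$.

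\begin{corollary}[Separation of the two procedures] \label{coro: separation}
Fix $\alpha\in(0,1)$. In Design~1 there is a symmetric algorithm that fits one constant in $[-1,1]$, has mean squared error at most $1/n$ on every training sample size $n$, and satisfies the following.
\begin{enumerate}
\item Without cross-fitting, $\liminf_{n\to\infty}n^{1/3}\tilde u_\alpha>0$.
\item With any fixed number $K\ge2$ of equal folds, $\hat d=O(n^{-1/2})$.
\end{enumerate}
\end{corollary}

\subsection{Interpretation and comparison of rates} \label{sec: interpretation}

For fixed $K$ and bounded $\rho_\#/\sigma_\#^3$, Theorem~\ref{thm: CV upper} replaces the rate $r_2^{2/3}+(\log n/n)^{1/2}$ of \citet{Qiu2025} by $r_2+n^{-1/2}$. A mean squared error of order $1/n$ therefore gives the classical Berry-Esseen rate in place of $n^{-1/3}$. That paper subtracts from the coverage error a term proportional to $\sigma_\dagger/\sigma_\#-1$, where $\sigma_\dagger^2:=E[\hat\sigma^2]$. This does not affect the comparison, since the proof of Theorem~\ref{thm: CV upper} shows that $|\sigma_\dagger/\sigma_\#-1|\le r_2+L/n$.

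The sub-Weibull bound also improves. Condition~7 of \citet{Qiu2025} states that
\[
\Pr\{\|\hat Q_{k,a}-Q_{\#,a}\|_2>x\,\hat r_1(n)\}\le\hat a_1n^{\hat d_1}\exp(-\hat c_1x^{\hat q_1})+\hat b_1(\log n/n)^{1/2}\qquad(x>0).
\]
Under this condition and positivity, \eqref{eq: main tail} and a union bound give the rate
\[
n^{-1/2}+L/n+K^{1/2}\hat r_1(n)(\log n)^{1/\hat q_1}+\hat b_1K(\log n/n)^{1/2}.
\]
This saves a factor $(\log n)^{1/2}$ in the nuisance term. It also dispenses with the second sub-Weibull condition and the term that condition contributes.

Theorem~\ref{thm: CV sharp} settles the role of $K$ in the worst case. With the pooled variance estimator, the worst-case coverage error vanishes as $n\to\infty$ if and only if $Kr^2\to0$. The within-fold estimator needs $K/n\to0$ in addition. If the nuisance error changes by only a bounded factor as the training fraction varies over $[1/2,1)$, then a bounded $K$ attains the best worst-case order. At the other extreme, take $K=n$, $L=1$ and $t=c$ in Proposition~\ref{prop: under}. Leave-one-out cross-fitting can then undercover by a fixed amount, although the algorithm is symmetric and its fit is always within $n^{-1/2}$ of the truth.

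\citet{Qiu2025} showed that the cross-fit variance estimator has an upward bias of order $r_2^2$ when the fit converges slowly, and suggested that this guards against undercoverage. The protection is not model-agnostic. By Proposition~\ref{prop: under}, a symmetric algorithm with $K=2$ and $Q_\#=Q_*$ can undercover by the larger order $r_2$. On the other hand, that paper recommended cross-fitting even under Donsker conditions, on the basis of upper bounds and simulations. Corollary~\ref{coro: separation} supports this with a lower bound: the order $r_2^{2/3}$ is attained without cross-fitting, and cannot be attained with a fixed number of folds.

\section{Discussion} \label{sec: discussion}

The lower bounds concern what can be guaranteed from the size of the nuisance error alone. The algorithms that attain them are artificial and depend on $\alpha$, and stable algorithms can behave much better with many folds \citep{Austern2020,Bayle2020,Velez2026}. The constant in Proposition~\ref{prop: under} comes from a subsequence argument and is not explicit.

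Two finer questions remain open. First, I have not determined the exact order when symmetry and $Q_\#=Q_*$ are imposed together, $K\to\infty$, and $\Delta_p(K,r)=o(K^{-1/2})$. Second, Proposition~\ref{prop: DML} gives an upper bound for observational studies, but I do not claim that its bias term is optimal.

\clearpage
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{theorem}{0}\setcounter{proposition}{0}
\renewcommand{\thesection}{S\arabic{section}}\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}\renewcommand{\theHequation}{S\arabic{equation}}
\renewcommand{\thetheorem}{S\arabic{theorem}}\renewcommand{\theHtheorem}{S\arabic{theorem}}
\renewcommand{\theproposition}{S\arabic{proposition}}\renewcommand{\theHproposition}{S\arabic{proposition}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\begin{center}\LARGE Supplementary Material\end{center}

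\section{Additional theoretical results} \label{sec: additional}

Both upper bounds follow from one result on perturbed Student statistics. Let $D$ be a function with $P_*D=0$, $P_*D^2=1$ and $\gamma:=n^{-1/2}P_*|D|^3<\infty$. In the applications, $D=\{\T(Q_\#)-\psi_*\}/\sigma_\#$. Let $\Pi$ be the orthogonal projection on $\mathbb R^n$ that subtracts the mean within each group $J_l$. Put
\[
\xi_i:=D(V_i)/\sqrt n,\qquad W:=\sum_{i=1}^n\xi_i,\qquad s:=|\Pi\xi|,\qquad w_k:=|I_k|/n .
\]
Split each fold into halves $I_{k,1}$ and $I_{k,2}$ whose sizes differ by at most one. Let $\G(I)$ be the $\sigma$-field generated by the seed and the observations with indices \emph{outside} $I$.

\begin{theorem}[Berry-Esseen-type bound for perturbed Student statistics] \label{thm: general}
Let $K\ge1$ and $p\in[2,\infty]$. Suppose that random variables $R$ and $\hat s\ge0$ satisfy
\[
|R|+|\hat s-s|\le G:=\sum_{k=1}^K\sum_{j=1}^2G_{k,j},
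\]
where $G_{k,j}\ge0$ is $\G(I_{k,3-j})$-measurable. Suppose also that $E[G_{k,j}^2\mid\G(I_k)]\le w_ka_k^2$ for random variables $a_k\ge0$ with $\|a_k\|_{L_p}\le r$. Then
\[
\sup_z|\Pr(W+R\le z\hat s)-\Phi(z)|\le\C\{\gamma+L/n+\Delta_p(K,r)\}.
\]
\end{theorem}

The fitted scores need not be unbiased.

\begin{proposition}[General cross-fit scores] \label{prop: DML}
Define $\hat\psi$ and $\hat\sigma$ with $\hat T_i:=\hat f_k(V_i)$ for $i\in I_k$, where $\hat f_k$ is any function fitted without fold $k$. Let $f_\#$ be a fixed function with mean $\psi_*$, variance $\sigma_\#^2>0$ and third absolute central moment $\rho_\#<\infty$. Put $h_k:=(\hat f_k-f_\#)/\sigma_\#$. Then \eqref{eq: main} holds with $r_p$ replaced by
\[
\max_k\big\|\,\|h_k\|_2+|I_k|^{1/2}|P_*h_k|\,\big\|_{L_p}.
\]
\end{proposition}

For the AIPW estimator with an estimated propensity score, $P_*h_k$ is the usual product bias. For fixed $K$, the coverage error is then bounded linearly by $\gamma$, the root mean squared error of the score, and $\sqrt n$ times the root mean squared bias.

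\section{Proof} \label{sec: proof}

For the upper bounds, I replace the Student statistic by a sum of i.i.d.\ variables, bound the remainder on the event that this sum is within $\delta$ of the critical value, and add over dyadic $\delta$. Truncating and linearizing a Student statistic is standard \citep{Bentkus1996,Leung2023}, and so is setting aside part of the sample for smoothing \citep{Callaert1978}. The step that determines the rate is Lemma~\ref{lemma: local}.

For the lower bounds, I construct fits that act near the critical value. \citet{Chen2007} used a remainder concentrated in this way in an example for general nonlinear statistics. The sine factor in Case~2 of the proof of Proposition~\ref{prop: under} is in the spirit of the parity rules known to make cross-validation folds strongly dependent \citep[e.g.,][]{Blum1999}.

\subsection{General preliminary lemmas}

I use the nonuniform Berry-Esseen theorem \citep{Nagaev1965}. For i.i.d.\ centered variables $\eta_1,\ldots,\eta_m$ with variance $v>0$ and all real $x$,
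\begin{equation} \label{eq: Nagaev}
\Big|\Pr\Big(\sum_{i=1}^m\eta_i\le x\sqrt{mv}\Big)-\Phi(x)\Big|\le\frac{\C\,E|\eta_1|^3}{v^{3/2}\sqrt m\,(1+|x|)^3}.
\end{equation}

Work in the setting of Theorem~\ref{thm: general}, and put $\Delta:=\Delta_p(K,r)$ and $\bar\gamma:=\gamma+L/n+\Delta$. I may assume that $\bar\gamma$ is below a small absolute constant. Then $n\ge\gamma^{-2}$ is large, and $K^{1/2}r\le\Delta$ by \eqref{eq: inverse}.

Fix $z\in[0,\gamma^{-1/4}]$ and let $b:=1+z$. Define
\begin{gather*}
\bar\xi_i:=\xi_i\ind(|\xi_i|\le1),\qquad
\zeta_i:=\bar\xi_i^2-E\bar\xi_i^2,\qquad
\eta_i:=\bar\xi_i-E\bar\xi_i-z\zeta_i/2,\\
S_I:=\sum_{i\in I}\eta_i,\qquad S:=\sum_{i=1}^n\eta_i,\qquad B:=\sum_{i=1}^n\zeta_i,\\
U_0:=\sum_{l=1}^L\frac1{|J_l|}\Big(\sum_{i\in J_l}\xi_i\Big)^2,\qquad U:=B^2+U_0 .
\end{gather*}
Each of $\Pr(\max_i|\xi_i|>1)$, $n|E\bar\xi_1|$, $1-nE\bar\xi_1^2$ and $nE|\bar\xi_1|^j$ for $j\ge3$ lies in $[0,\gamma]$. It follows that $EU\le\gamma+L/n$ and
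\begin{equation} \label{eq: eta}
|ES^2-1|\le\C b^2\gamma\le1/2,\qquad nE|\eta_1|^3\le\C b^3\gamma,\qquad\eta_i\le2+z/(2n)\le3 .
\end{equation}

\begin{lemma} \label{lemma: linear}
It holds that $|\Pr(S\le z)-\Phi(z)|\le\C\gamma$. If $\max_i|\xi_i|\le1$ and $U\le1$, then
\[
|(W+R-z\hat s)-(S-z)|\le2b(G+U+\gamma).
\]
\end{lemma}
\begin{proof}
Let $\tau^2:=ES^2$. By \eqref{eq: Nagaev} and \eqref{eq: eta}, $|\Pr(S\le z)-\Phi(z/\tau)|\le\C\gamma$. Also $|\Phi(z/\tau)-\Phi(z)|\le\C z\phi(z/2)b^2\gamma\le\C\gamma$.

For the second claim, put $\theta:=1-nE\bar\xi_1^2\in[0,\gamma]$. On the stated event, $s^2-1=B-U_0-\theta$, and so $(s-1)^2\le(s^2-1)^2\le3(U+\gamma)$. The identity $s-1=(s^2-1)/2-(s-1)^2/2$ gives $|s-1-B/2|\le2(U+\gamma)$. The claim now follows from
\[
(W+R-z\hat s)-(S-z)=nE\bar\xi_1+R-z(\hat s-s)-z(s-1-B/2).\qedhere
\]
\end{proof}

The next lemma collects three estimates for partial sums.

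\begin{lemma} \label{lemma: concentration}
Let $I$ be a nonempty index set, $x\in\mathbb R$ and $\delta\ge b^3\gamma$.
\begin{enumerate}
\item[(a)] $\Pr(|S_I-x|\le\delta)\le\C\delta(n/|I|)^{1/2}$.
\item[(b)] If $|I|\ge n/3$, then $E[e^{S_I/2}\ind(|S_I-x|\le\delta)]\le\C\delta$.
\item[(c)] $Ee^{S_I/2}\le\C$. If $I'\subseteq I$ and $P_*f=0$, then $E[\{\sum_{i\in I'}f(V_i)\}^2e^{S_I/2}]\le\C|I'|\,P_*f^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variance of $S_I$ is at least $|I|/(2n)$, and the error in \eqref{eq: Nagaev} is at most $\C b^3\gamma(n/|I|)^{1/2}$. This proves (a).

Since $e^y\le1+y+\C y^2$ for $y\le3$, \eqref{eq: eta} gives $Ee^{\lambda\eta_1}\le1+\C/n$ for $\lambda\in[0,1]$. Hence $Ee^{\lambda S_I}\le\C$ for every index set $I$.

For (b), split $I$ into halves with sums $S'$ and $S''$, and use $e^{S_I/2}\le(e^{S'}+e^{S''})/2$. In the term with $e^{S'}$, condition on $S'$ and apply (a) to $S''$. The other term is symmetric.

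For (c), expand the square and use independence. Each diagonal term is at most $\C P_*f^2$. Because $|e^{y/2}-1|\le\C|y|$ for $y\le3$,
\[
|E[f(V_1)e^{\eta_1/2}]|=|E[f(V_1)(e^{\eta_1/2}-1)]|\le\C\|f\|_2/\sqrt n .
\]
Thus each of the at most $n|I'|$ off-diagonal terms is at most $\C P_*f^2/n$.
\end{proof}

Let $\A_\delta:=\{|S-z|\le\delta\}$. The following lemma bounds the remainder on this event.

\begin{lemma} \label{lemma: local}
If $\delta\ge\max(b^3\gamma,\Delta)$, then $E[G^{6/5}\ind(\A_\delta)]\le\C\delta\Delta^{6/5}$.
\end{lemma}
\begin{proof}
Fix $k$ and $j$, and put $\ell_k:=\max(\delta,w_k^{1/2})$. First,
\begin{equation} \label{eq: hidden half}
\Pr\{\A_\delta\mid\G(I_{k,3-j})\}\le\C\delta/\ell_k .
\end{equation}
This is trivial if $\ell_k=\delta$. Otherwise $w_k^{1/2}>\delta\ge n^{-1/2}$, so $|I_k|\ge2$ and $|I_{k,3-j}|\ge|I_k|/3$. Lemma~\ref{lemma: concentration}(a) then applies.

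Define the $\G(I_k)$-measurable weight
\[
v:=1+|S-S_{I_k}-z|/\ell_k\ \text{ if }w_k\le1/2,\qquad v:=1\ \text{ otherwise}.
\]
I claim that
\begin{equation} \label{eq: weight}
Ev^{-4/3}\le\C\ell_k,\qquad E[v^2\ind(\A_\delta)]\le\C\delta .
\end{equation}
If $w_k>1/2$, these follow from $\ell_k>1/2$ and Lemma~\ref{lemma: concentration}(a). Suppose that $w_k\le1/2$. By the same lemma, $S-S_{I_k}$ falls in any interval of length $\ell_k$ with probability at most $\C\ell_k$. The first bound follows because $\sum_{i\ge1}i^{-4/3}<\infty$. On $\A_\delta$ we have $v\le2+|S_{I_k}|/\ell_k$. Given the data in fold $k$, the probability of $\A_\delta$ is at most $\C\delta$. Since $ES_{I_k}^2\le2w_k\le2\ell_k^2$, the second bound follows.

Now condition first on $\G(I_{k,3-j})$ and then on $\G(I_k)$. By \eqref{eq: hidden half}, H\"older's inequality and $v\ge1$,
\begin{align*}
E[G_{k,j}^2v^{-4/3}\ind(\A_\delta)]
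&\le\C\frac\delta{\ell_k}w_kE[a_k^2v^{-4/3}]
\le\C\frac\delta{\ell_k}w_kr^2(Ev^{-4/3})^{1-2/p}
\le\C\delta w_kr^2\ell_k^{-2/p}.
\end{align*}
Since $5/6=1/2+1/3$, another application of H\"older's inequality and \eqref{eq: weight} give
\[
\|G_{k,j}\ind(\A_\delta)\|_{L_{6/5}}
\le\|G_{k,j}v^{-2/3}\ind(\A_\delta)\|_{L_2}\,\|v^{2/3}\ind(\A_\delta)\|_{L_3}
\le\C\delta^{5/6}rw_k^{1/2}\ell_k^{-1/p}.
\]
Finally, $\sum_kw_k^\theta\le K^{1-\theta}$ for $\theta\in[0,1]$. By \eqref{eq: inverse} and $\delta\ge\Delta$,
\[
r\sum_kw_k^{1/2}\ell_k^{-1/p}\le K^{1/2}r\max(\delta,K^{-1/2})^{-1/p}\le\Delta .
\]
Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Keep $z\in[0,\gamma^{-1/4}]$. We have $EG\le2K^{1/2}r\le2\Delta$. Hence, outside an event of probability $\C\bar\gamma$, both $\max_i|\xi_i|\le1$ and $G+U+\gamma\le1/4$ hold. By Lemma~\ref{lemma: linear}, the variables $W+R-z\hat s$ and $S-z$ then have the same nonzero sign unless $|S-z|\le2b(G+U+\gamma)$. In that exceptional case the event $\Hh:=\{S\ge(z-1)/2\}$ occurs. I will show that
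\begin{equation} \label{eq: bad}
\Pr\{\Hh,\ |S-z|\le6b\max(\gamma,U,G)\}\le\C\bar\gamma .
\end{equation}

\noindent\textbf{Term $\gamma$:} Since $\ind(\Hh)\le\C e^{-z/4}e^{S/2}$, Lemma~\ref{lemma: concentration}(b) gives
\begin{equation} \label{eq: shell}
\Pr(\Hh\cap\A_\delta)\le\C e^{-z/4}\delta\qquad(\delta\ge b^3\gamma).
\end{equation}
Taking $\delta=6b^3\gamma$ bounds this term by $\C\gamma$.

\noindent\textbf{Term $U$:} Split the whole sample into halves $T_1$ and $T_2$. For $j=1,2$, define $U_j$ like $U$, with every sum over $i$ restricted to $T_j$ and the coefficients $1/|J_l|$ unchanged. Then $U\le4\max(U_1,U_2)$. Condition on the data in $T_j$, apply Lemma~\ref{lemma: concentration}(b) to the other half, and then apply part (c):
\[
\Pr(\Hh,\ |S-z|\le24bU_j)\le\C e^{-z/4}E[e^{S_{T_j}/2}(bU_j+b^3\gamma)]\le\C b^3e^{-z/4}(\gamma+L/n)\le\C\bar\gamma .
\]

\noindent\textbf{Term $G$:} Put $\delta_i:=2^ib^3\bar\gamma$. By \eqref{eq: shell}, $\Pr(\Hh\cap\A_{\delta_0})\le\C\bar\gamma$. For $i\ge1$, let
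\[
q_i:=\Pr\{\Hh,\ \delta_{i-1}<|S-z|\le\min(\delta_i,6bG)\}.
\]
On this event, $G>\delta_i/(12b)$. Markov's inequality and Lemma~\ref{lemma: local} give $q_i\le\C\delta_i(b\Delta/\delta_i)^{6/5}\le\C\delta_02^{-i/5}$. By \eqref{eq: shell}, also $q_i\le\C\delta_02^ie^{-z/4}$. The geometric mean of these bounds with weights $11/12$ and $1/12$ is $\C\delta_02^{-i/10}e^{-z/48}$. Therefore $\sum_iq_i\le\C b^3e^{-z/48}\bar\gamma\le\C\bar\gamma$.

This proves \eqref{eq: bad}. With Lemma~\ref{lemma: linear}, it shows that $\Pr(W+R\le z\hat s)$ and $\Pr(W+R<z\hat s)$ are both within $\C\bar\gamma$ of $\Phi(z)$ for $0\le z\le\gamma^{-1/4}$. Larger $z$ follow by monotonicity, because $1-\Phi(\gamma^{-1/4})\le\C\gamma$. Negative $z$ follow on replacing $(D,R)$ by $(-D,-R)$.
\end{proof}

\subsection{Results for cross-fit AIPW procedure}

\begin{proof}[Proof of Proposition~\ref{prop: DML} and Theorem~\ref{thm: CV upper}]
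Take $D=(f_\#-\psi_*)/\sigma_\#$. Put $e_i:=h_k(V_i)/\sqrt n$ for $i\in I_k$, and $R:=\sum_ie_i$. Then
\[
\sqrt n(\hat\psi-\psi_*)/\sigma_\#=W+R,\qquad\hat s:=\hat\sigma/\sigma_\#=|\Pi(\xi+e)|,\qquad|\hat s-s|\le|e| .
\]
The hypotheses of Theorem~\ref{thm: general} hold with
\[
G_{k,j}:=\Big|\sum_{i\in I_{k,j}}e_i\Big|+\Big(\sum_{i\in I_{k,j}}e_i^2\Big)^{1/2},\qquad
a_k:=2\big(\|h_k\|_2+|I_k|^{1/2}|P_*h_k|\big),
\]
because the $e_i$ with $i\in I_k$ are i.i.d.\ given $\G(I_k)$. As $\Delta_p(K,2r)\le2\Delta_p(K,r)$, this proves Proposition~\ref{prop: DML}.

In an RCT, $h_k=H(\hat Q_k)$ has mean zero, which gives \eqref{eq: main}. For \eqref{eq: main tail}, replace $\hat Q_k$ by $Q_\#$ whenever $\|H(\hat Q_k)\|_2>\delta$, and apply \eqref{eq: main} with $p=\infty$ to the modified fits.

Lastly, $Es^2=1-L/n$ and $E|e|^2\le r_2^2$. Hence $|\|\hat s\|_{L_2}-1|\le r_2+L/n$, as stated in Section~\ref{sec: interpretation}.
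\end{proof}

I next turn to the lower bounds. Put $z:=z_{\alpha/2}>0$, $m:=n/K$ and $\epsilon_i:=2A_i-1$. In both designs $\psi_*=0$ and $\sigma_\#=1$, and the variables $D(V_i)=2\epsilon_iY_i$ are standard Gaussian. Hence $\Pi\xi$ is independent of $W$, and $ns^2\sim\chi^2_{n-L}$. In Design~1, the vector $\epsilon$ is independent of $\xi$. In Design~2, $\epsilon_i=\sgn\xi_i$. Define
\[
W_k:=\sum_{i\in I_k}\xi_i,\quad Z_k:=n^{-1/2}\sum_{i\in I_k}\epsilon_i,\quad Z:=\sum_kZ_k,\quad W_{-k}:=W-W_k,\quad Z_{-k}:=Z-Z_k .
\]
The fits will have the form $\hat Q_{k,0}=\hat Q_{k,1}=-g_k/2$, where $g_k$ is a number computed outside fold $k$. Then
\[
e_i=g_k\epsilon_i/\sqrt n\quad(i\in I_k),\qquad R=\sum_kg_kZ_k,\qquad\|H(\hat Q_k)\|_2=|g_k| .
\]
The algorithm is symmetric if $g_k$ is the same function of $(W_{-k},Z_{-k})$ for all $k$.

Let $E_w$ and $\Pr_w$ refer to the Gaussian conditional law given $W=w$. Suppose that $f\ge0$ depends only on the observations in a set $I$ with $|I|\le2n/3$. Then
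\begin{equation} \label{eq: density}
\phi(w)E_wf=E\Big[f\,\phi_I\Big(w-\sum_{i\in I}\xi_i\Big)\Big]\le Ef,
\end{equation}
where $\phi_I\le1$ is the centered Gaussian density with variance $1-|I|/n$.

\begin{lemma} \label{lemma: limit}
Consider a sequence of problems with $t\to0$ and $n^{-1/2}+L/n=o(t)$, in which either $K\to\infty$ or the trial is Design~1. Assume the following.
\begin{enumerate}
\item[(i)] $|g_k|\le a$ for a deterministic $a=O(tK^{-1/2})$, and each $g_k$ is unchanged when all treatments are flipped.
\item[(ii)] For almost every $x$, the law of $R/t$ under $\Pr_{z+tx}$ converges weakly to that of a variable $R_x$ with $\Pr(R_x=-x)=0$.
\end{enumerate}
Then
\[
\hat u_\alpha/t\to2\phi(z)\int\{\Pr(x+R_x>0)-\ind(x>0)\}\dd x .
\]
\end{lemma}
\begin{proof}
Flipping all treatments preserves the law of the data and the value of $\hat\sigma$, and changes the sign of $W+R$. With $\Gamma:=R-z(\hat\sigma-1)$, this gives $\hat u_\alpha=2\{\Pr(W+\Gamma>z)-\Pr(W>z)\}$. Thus
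\[
\hat u_\alpha/t=2\int\{\Pr\nolimits_{z+tx}(x+\Gamma/t>0)-\ind(x>0)\}\,\phi(z+tx)\dd x .
\]
We have $|\hat\sigma-s|\le a$ and $\|s-1\|_{L_2}\le\|s^2-1\|_{L_2}\le L/n+(2/n)^{1/2}=o(t)$. Also $R^2\le a^2K\sum_kZ_k^2$. By \eqref{eq: density} and the independence of $s$ and $W$, it follows that $\sup_w\phi(w)E_w\Gamma^2=O(t^2)$. By Chebyshev's inequality, the integrand is dominated by a constant times $\min(1,x^{-2})$.

It remains to show that $(\hat\sigma-s)/t\to0$ in conditional probability. If $K\to\infty$, this holds because $a=o(t)$. In Design~1, use
\[
|\hat\sigma^2-s^2|\le a^2+\frac{2a}{\sqrt n}\sum_k\Big|\sum_{i\in I_k}\epsilon_i(\Pi\xi)_i\Big| .
\]
The right-hand side is independent of $W$ and has mean at most $a^2+2a(K/n)^{1/2}=o(t)$. Dominated convergence now gives the result.
\end{proof}

The next lemma shows that an oscillating perturbation with mean zero causes undercoverage for a suitable phase. Angles are taken modulo $2\pi$.

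\begin{lemma} \label{lemma: phase}
Let $\Psi$ be a uniform angle and let $R^\circ$ be integrable, with $ER^\circ=0$ and $Ee^{-\ii(\Psi+R^\circ)}\ne0$. Then
\[
\mathcal I(\varphi):=\int\{\Pr(x+R^\circ>0\mid\Psi=\varphi+x)-\ind(x>0)\}\dd x
\]
is positive on a set of angles $\varphi$ of positive measure.
\end{lemma}
\begin{proof}
By Fubini's theorem, for every integer $j$,
\[
\frac1{2\pi}\int_0^{2\pi}\mathcal I(\varphi)e^{-\ii j\varphi}\dd\varphi=E\Big[e^{-\ii j\Psi}\int_{-R^\circ}^0e^{\ii jx}\dd x\Big].
\]
This equals $ER^\circ=0$ for $j=0$, and $\ii Ee^{-\ii(\Psi+R^\circ)}\ne0$ for $j=1$. So the real function $\mathcal I$ has mean zero and does not vanish almost everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: under}]
Suppose that one of the stated versions fails for each of $c=1,1/2,1/3,\ldots$. Then there is a sequence $(n,K,L,t)$ with $t\to0$ and $n^{-1/2}+L/n=o(t)$, along which every permitted choice of design and fits has $\limsup\hat u_\alpha/t\le0$. After passing to a subsequence, either $K$ is constant, or $K\to\infty$ and $tK^{1/2}\to\lambda\in[0,\infty]$.

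In each case I construct permitted fits for which $\hat u_\alpha/t$ has a positive limit along a further subsequence. This is a contradiction. Put $\ell:=\max(t,K^{-1/2})$. By \eqref{eq: inverse}, the required moment bound is $r_p\le tK^{-1/2}\ell^{1/p}$. All the $g_k$ below are unchanged when all treatments are flipped.

\medskip\noindent\textbf{Case 1: $K$ constant (Design~1, symmetric).}
Let $a:=t/K$. Given an angle $\varphi$, choose $u\in[1/a,1/a+2\pi/z)$ with $uz=\varphi$ modulo $2\pi$. Put
\[
g_k:=a\cos\Big(\frac{uW_{-k}+Z_{-k}}{K-1}\Big).
\]
The moment bound holds because $\ell^{1/p}\ge K^{-1/2}$.

Under $\Pr_{z+ax}$, the $K$ angles $uW_{-k}/(K-1)$ have sum $u(z+ax)$, which tends to $\varphi+x$ modulo $2\pi$. The vector $(W_{-1},\ldots,W_{-(K-1)})$ is Gaussian with a fixed nonsingular covariance matrix, and $u\to\infty$. So the first $K-1$ angles converge to independent uniform angles. The $Z_k$ are independent of these angles and converge to i.i.d.\ centered Gaussian variables $Z_k^\circ$ with variance $1/K$.

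Let $\vartheta_1,\ldots,\vartheta_K$ be independent uniform angles, independent of the $Z_k^\circ$, and set
\[
R^\circ:=\sum_kZ_k^\circ\cos\vartheta_k,\qquad\Psi:=\sum_k(\vartheta_k-Z_k^\circ).
\]
Since $\sum_kZ_{-k}/(K-1)=Z$, the limit law of $R/a$ is that of $R^\circ$ given $\Psi=\varphi+x$. This law has no nonzero atom. Indeed, for fixed limits of the angles $uW_{-k}/(K-1)$, the limit variable is an analytic function of $(Z_k^\circ)_k$ that vanishes at the origin. Moreover, $ER^\circ=0$ and
\[
Ee^{-\ii(\Psi+R^\circ)}=\Big(E\Big[\cos\vartheta_1\exp\Big\{-\frac{(1-\cos\vartheta_1)^2}{2K}\Big\}\Big]\Big)^K>0,
\]
because the exponential is strictly increasing in $\cos\vartheta_1$ and $E\cos\vartheta_1=0$. Choose $\varphi$ by Lemma~\ref{lemma: phase} and apply Lemma~\ref{lemma: limit} with $a$ in place of $t$.

\medskip\noindent\textbf{Preparation for $K\to\infty$.}
Put
\[
a:=tK^{-1/2},\quad\bar Z_k:=K^{1/2}Z_k,\quad\bar W_k:=K^{1/2}W_k,\quad\chi_k:=\ind(z-\ell\le|W_{-k}|\le z).
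\]
The remaining constructions have $|g_k|\le a\chi_k$. For $K\ge3$, the density of $W_{-k}$ is below $1/2$. So $E\chi_k\le\ell$ and the moment bound holds. Note that $R/t=K^{-1}\sum_k\bar Z_kg_k/a$.

Divide the folds into two groups $\mathcal K_1$ and $\mathcal K_2$ whose sizes differ by at most one. If $f_k$ depends only on fold $k$ and $Ef_k^2\le1$, then \eqref{eq: density} gives
\begin{equation} \label{eq: LLN}
\phi(w)E_w\Big[\Big\{\frac1K\sum_{k\in\mathcal K_j}(f_k-Ef_k)\Big\}^2\Big]\le\frac1K\qquad(j=1,2).
\end{equation}
Under $\Pr_{z+tx}$ we have $W_{-k}=z+tx-W_k$, so $\chi_k$ and $\sgn W_{-k}$ become functions of fold $k$. The part of $\chi_k$ with $W_{-k}<0$ requires $W_k\ge2z+o(1)$. This has vanishing probability, so by \eqref{eq: density} and the Cauchy-Schwarz inequality it contributes $o_p(1)$ to $R/t$. The other part is $\ind(tx\le W_k\le tx+\ell)$. For $x\notin\{-1,0\}$, its unconditional mean tends to
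\[
\kappa(x):=\begin{cases}\Phi\{\lambda x+\max(\lambda,1)\}-\Phi(\lambda x)&(\lambda<\infty),\\ \ind(-1<x<0)&(\lambda=\infty).\end{cases}
\]

\medskip\noindent\textbf{Case 2: $\lambda>0$ (Design~1, symmetric).}
Put
\begin{equation} \label{eq: sine}
g_k:=-a\chi_k\sgn(W_{-k})\sin(K^{1/2}Z_{-k}).
\end{equation}
We have $-\sin(K^{1/2}Z_{-k})=\cos(K^{1/2}Z)\sin\bar Z_k-\sin(K^{1/2}Z)\cos\bar Z_k$. Further, $E[\bar Z_k\cos\bar Z_k]=0$ and
\[
E[\bar Z_k\sin\bar Z_k]=\sqrt m\sin(m^{-1/2})\cos^{m-1}(m^{-1/2})\in[0.4,1].
\]
Pass to a subsequence along which this mean converges, say to $\mu$.

The $j$th Fourier coefficient of the angle $K^{1/2}Z$ is $\cos^{mK}(j/\sqrt m)$. For $j\ne0$, each term of the sequence $|\cos(j/\sqrt m)|^m$ is below one, since $\pi^2$ is irrational, and the sequence tends to $e^{-j^2/2}$. Its supremum is therefore below one, and $K^{1/2}Z$ converges to a uniform angle $\Theta$. By \eqref{eq: LLN}, assumption (ii) of Lemma~\ref{lemma: limit} holds with $R_x=\mu\kappa(x)\cos\Theta$. As $\cos\Theta$ is symmetric, the integral in that lemma equals
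\[
\int_0^\infty\big[\Pr\{\mu\kappa(-x)\cos\Theta>x\}-\Pr\{\mu\kappa(x)\cos\Theta>x\}\big]\dd x .
\]
Because $\lambda>0$, we have $\kappa(-x)\ge\kappa(x)$ for $x>0$, strictly so for $x<1$. Also $\kappa(-x)$ has a positive limit as $x\downarrow0$. The integral is therefore positive.

\medskip\noindent\textbf{Case 3: $\lambda=0$ (Design~2, symmetric).}
Put $g_k:=a\chi_k$. By \eqref{eq: LLN} and the Cauchy-Schwarz inequality, $R/t=\mu_m+o_p(1)$ under $\Pr_{z+tx}$, where $\mu_m:=E[\bar Z_1\ind(0\le\bar W_1\le1)]\le1$. Given $\bar W_1=y>0$, each $D(V_i)$ in the first fold is Gaussian with mean $y/\sqrt m$ and variance $1-1/m$. By concavity of $\Phi$ on $[0,\infty)$,
\[
E[\bar Z_1\mid\bar W_1=y]\ge\sqrt m\{2\Phi(y/\sqrt m)-1\}\ge2\Phi(y)-1 .
\]
Hence $\mu_m\ge\{\Phi(1)-1/2\}^2$. Along a subsequence, $R_x$ is a positive constant that does not depend on $x$. The integral in Lemma~\ref{lemma: limit} equals this constant.

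\medskip\noindent\textbf{Case 4: $\lambda=0$ (Design~1, not symmetric).}
Choose $u\in[1/t,1/t+2\pi/z)$ with $uz=\varphi$ modulo $2\pi$, and put $\theta_j:=u\sum_{k\in\mathcal K_j}W_k$. For $k\in\mathcal K_j$, multiply \eqref{eq: sine} by $\cos\theta_{3-j}$, which does not involve fold $k$.

Under $\Pr_{z+tx}$, the angle $\theta_1$ converges to a uniform angle and $\theta_1+\theta_2\to\varphi+x$. Both angles are independent of $Z$. Apply the calculation of Case~2 to each group, now with the constant $\kappa=\Phi(1)-1/2$. The limit law of $R/t$ is that of $R^\circ$ given $\Psi=\varphi+x$, where
\[
R^\circ:=\Lambda(\cos\vartheta_1+\cos\vartheta_2),\qquad\Psi:=\vartheta_1+\vartheta_2,\qquad\Lambda:=\tfrac12\mu\kappa\cos\Theta,
\]
and $\vartheta_1,\vartheta_2,\Theta$ are independent uniform angles. This law has no nonzero atom, $ER^\circ=0$, and
\[
Ee^{-\ii(\Psi+R^\circ)}=-E\big[\{E[\cos\vartheta_1\sin(\Lambda\cos\vartheta_1)\mid\Lambda]\}^2\big]<0,
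\]
since $0<|\Lambda|<1$ almost surely. Lemmas~\ref{lemma: limit} and \ref{lemma: phase} again give a positive limit.

\medskip
Cases 1, 2 and 3 prove the version with symmetric algorithms. Cases 1, 2 and 4 prove the version with Design~1. If $t\ge K^{-1/2}$, only Case~2 arises, and if $K$ is fixed, only Case~1 arises. These two cases meet both requirements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: CV sharp}]
The upper bound follows from Theorem~\ref{thm: CV upper}. I treat the three terms of the lower bound in turn. The first two use $\hat Q_k=Q_\#=Q_*=(0,0)$, which meets every restriction in the theorem. Note that $E|N|^3<1.6$.

\noindent\textbf{Term $L/n$:} In Design~1, $\hat u_\alpha=2E[\Phi(z)-\Phi(zs)]$. The map $y\mapsto\Phi(z\sqrt y)$ is concave and $Es^2=1-L/n$. Hence
\begin{equation} \label{eq: oracle}
\hat u_\alpha\ge2\{\Phi(z)-\Phi(z\sqrt{1-L/n})\}\ge z\phi(z)L/n .
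\end{equation}
A second-order expansion of the same map at $y=1$ also gives $\hat u_\alpha=O(L/n)$.

\noindent\textbf{Term $n^{-1/2}$:} Suppose that $\sqrt n\,\mathcal E\to0$ along some sequence of problems. By \eqref{eq: oracle}, $L=o(\sqrt n)$, and so $n/L\to\infty$. Let
\[
F(y):=\Pr\{|N+y|>z(1+y^2)^{1/2}\}.
\]
As $y\to\infty$, $F(y)$ tends to $0$, $1/2$ or $1$ according as $z>1$, $z=1$ or $z<1$. In each case the limit differs from $\alpha$. Fix $y\ge1$ with $F(y)\ne\alpha$.

Modify Design~1 by replacing $N$, with probability $n^{-3/2}/(4y^3)$, by $\pm y\sqrt n$ with an independent random sign. Then $Q_*=(0,0)$, $\sigma_\#\ge1$ and $\rho_\#\le2$. If no observation is replaced, the CI misses with probability $\alpha+O(L/n)$. If exactly one is replaced, then $\hat\sigma^2\to1+y^2$ in probability and the probability of missing tends to $F(y)$. Two or more are replaced with probability $O(1/n)$. Therefore $\sqrt n\,\hat u_\alpha\to\{F(y)-\alpha\}/(4y^3)\ne0$, a contradiction.

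\noindent\textbf{Term $\Delta_p$:} Take $c$ from Proposition~\ref{prop: under} and put $t:=\min\{c,\Delta_p(K,r)\}$. If $t<c^{-1}(n^{-1/2}+L/n)$, the first two terms suffice. Otherwise that proposition gives fits with $r_p\le r$ and $\hat u_\alpha\ge ct$.
\end{proof}

\subsection{Results for non-cross-fit AIPW procedure}

In this subsection $L=1$, $\omega:=\omega_n(\delta)$ and $e_i(Q):=H(Q)(V_i)/\sqrt n$. All suprema are over $Q\in\F_\delta$.

\begin{proof}[Proof of Theorem~\ref{thm: upper}]
The $e_i(Q)$ are centered and independent over $i$. By Jensen's inequality, $\|\sup|\sum_{i\in I}e_i(Q)|\|_{L_2}\le\omega$ for every index set $I$. Let $\varsigma_i$ be independent random signs. Given the signs, $\sum_i\varsigma_ie_i(Q)$ is a difference of two such partial sums. Therefore
\begin{equation} \label{eq: square}
E\sup\sum_ie_i(Q)^2\le E\sup\Big\{\sum_i\varsigma_ie_i(Q)\Big\}^2\le4\omega^2 .
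\end{equation}
Replace $\tilde Q$ by $Q_\#$ when $\|H(\tilde Q)\|_2>\delta$. This changes $\tilde d$ by at most the probability of that event. For the modified fit, apply Theorem~\ref{thm: general} with $K=1$, $p=\infty$ and
\[
G_{1,j}:=\sup\Big|\sum_{i\in I_{1,j}}e_i(Q)\Big|+\sup\Big\{\sum_{i\in I_{1,j}}e_i(Q)^2\Big\}^{1/2}.
\]
One may take $a_1=r=3\omega$, and $\Delta_\infty(1,3\omega)=3\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower}]
Here $D(V_i)=\epsilon_iN_i$, so $\xi$ is Gaussian and independent of $(X_i,\epsilon_i)_{i\le n}$. For $Q=(q,q)$, we have $H(Q)(V_i)=-2\epsilon_i(q-q_*)(X_i)$, which is bounded by $4M$. Let $\Xi:=\sup|\sum_ie_i(Q)|$.

I use two standard inequalities for a countable class of centered functions bounded by $4M$:
\begin{gather}
\|\Xi\|_{L_4}\le\C(E\Xi+M/\sqrt n), \label{eq: HJ}\\
E\sup|(P_n-P_*)H(Q)^2|\le\C M\,E\Xi/\sqrt n . \label{eq: contraction}
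\end{gather}
The first is the Hoffmann-J{\o}rgensen inequality, and the second follows from symmetrization and contraction \citep[Theorem~6.20, Lemma~6.3 and Theorem~4.12]{Ledoux1991}.

Since $\|\Xi\|_{L_2}=\omega\ge n^{-1/2}$, inequality \eqref{eq: HJ} and the Paley-Zygmund inequality give $\Pr(\Xi>\omega/2)\ge2c_1$, where $c_1>0$ depends only on $M$. Enumerate $\F_\delta$. Let $Q^\circ$ be its first element with $\sum_ie_i(Q)>\omega/2$, and let $Q^\circ:=Q_*$ if there is none. By the symmetry $\epsilon\mapsto-\epsilon$, such an element exists with probability at least $c_1$.

Put $e^\circ:=e(Q^\circ)$ and $s^\circ:=|\Pi(\xi+e^\circ)|$. The vector $e^\circ$ is independent of $\xi$. Also $\sup P_*H(Q)^2\le\min(\delta,\omega)^2\le\delta\omega$. By \eqref{eq: square} and \eqref{eq: contraction},
\[
E|(s^\circ)^2-s^2|\le2(E|e^\circ|^2/n)^{1/2}+E|e^\circ|^2\le\omega\{\delta+\C(1+M)/\sqrt n\}.
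\]
If $c$ is small enough, Markov's inequality now shows that the event
\[
\mathcal B:=\Big\{\sum_ie_i^\circ>\omega/2,\ \ 1/2\le s\le2,\ \ z|s^\circ-s|\le\omega/4\Big\}
\]
has probability at least $c_1/2$. Both $\mathcal B$ and $s$ are determined by $(X_i,\epsilon_i)_{i\le n}$ and $\Pi\xi$, which are jointly independent of $W$.

Define $\tilde Q:=Q^\circ$ on the event $\mathcal W:=\{\max(0,zs-t/4)\le W\le zs\}$, and $\tilde Q:=Q_*$ otherwise. This algorithm is symmetric, and $\Pr(\mathcal W)\le t$. Its CI misses on $\{|W|>zs\}$, which is disjoint from $\mathcal W$ and has probability at least $\alpha$ by \eqref{eq: oracle}. It also misses on $\mathcal W\cap\mathcal B$, because there
\[
W+\sum_ie_i^\circ>zs-t/4+\omega/2\ge zs+\omega/4\ge zs^\circ .
\]
Thus $\tilde u_\alpha\ge\Pr(\mathcal W\cap\mathcal B)\ge(c_1/2)\phi(2z)\min(z/2,t/4)$. This is at least $ct$ for small enough $c$.
\end{proof}

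\begin{proof}[Proof of Corollary~\ref{coro: separation}]
Let $\F^0$ consist of the rational constants in $[-1,1]$, with $q_*=0$. For $\delta\le2$ we have $\Xi=\delta|n^{-1/2}\sum_i\epsilon_i|$, and so $\omega_n(\delta)=\delta$. For large $n$, use the algorithm of Theorem~\ref{thm: lower} with $\delta=t=n^{-1/3}$. For the remaining $n$, return $Q_*$. Then $E\|H(\tilde Q)\|_2^2\le\delta^2t=1/n$, and $\tilde u_\alpha\ge cn^{-1/3}$ for large $n$.

Under cross-fitting with equal folds, each training sample has at least $n/2$ observations. Hence $r_2\le(2/n)^{1/2}$, and Theorem~\ref{thm: CV upper} gives $\hat d=O(n^{-1/2})$.
\end{proof}

\end{document}
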